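\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[]{A direct construction of proximal actions of ICC groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Frisch, Tamuz and Vahidi Ferdowsi proved that the strongly amenable
  countable groups are those without ICC quotients. We give a short proof
  of their theorem. The required proximal action comes from a single
  configuration, which is built greedily from nested finite patterns.
\end{abstract}

\maketitle

\section{Introduction}

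A continuous action of a countable discrete group $G$ on a non-empty compact Hausdorff space is {\em proximal} if every two points $x,y$ admit a net $(h_i)$ in $G$ for which $h_ix$ and $h_iy$ have the same limit. Following Glasner~\cite{glasner}, we call $G$ {\em strongly amenable} if it has no proximal action without fixed points. Glasner showed that this class contains the virtually nilpotent groups and is strictly smaller than the class of amenable groups. Its exact extent was determined by Frisch, Tamuz and Vahidi Ferdowsi~\cite{ftv}. Call a group {\em ICC} if it is non-trivial and $\{e\}$ is its only finite conjugacy class.

\begin{maintheorem}[\cite{ftv}]
\label{thm:main}
  For a countable discrete group, strong amenability is equivalent to having no ICC quotient. For a finitely generated group, it is equivalent to being virtually nilpotent.
\end{maintheorem}

The difficult part is to produce, for each ICC group, a proximal action with no fixed point. The proof in~\cite{ftv} has four stages. It finds a random configuration whose translates overlap in a prescribed way, turns it into a strongly irreducible ``witness shift'', uses that shift to perturb any strongly irreducible shift into an approximately proximal one, and applies the Baire category theorem in a space of shifts. Later work extends this method~\cite{gtwz,fsz}; we do not know of an earlier proof of Theorem~\ref{thm:main} that avoids it.

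The proof given here has two steps. We first write down two finite subsets of $G$ with a certain intersection property (\S\ref{sec:pairs}), and then use such pairs to build one configuration greedily (\S\ref{sec:nested}). Strong irreducibility, the perturbation of shifts and Baire category are not needed. The construction uses just one outside result, Neumann's lemma on coverings by cosets.

Several ideas are borrowed. From~\cite{ftv} we take the plan of forcing any two configurations to show the same pattern in the same place, the use of blocks of two sizes for this purpose, and the use of Neumann's lemma to exploit the ICC property. Packing large blocks before small ones appears there too, and is the basis of the blueprints of Gao, Jackson and Seward~\cite{gjs} (see also~\cite{zucker}). The directed graph in \S\ref{sec:pairs} has Sch\"utte's property, which Erd\H{o}s~\cite{erdos} studied for tournaments. What we believe to be new is the explicit pair of sets, and the notion of a safe pattern, which lets all the scales be handled in one induction.

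The easy direction of the theorem follows from Glasner's work, as observed in~\cite{ftv}. The second sentence follows from the first by a theorem of McLain~\cite{mclain} and Duguid and McLain~\cite{duguid} (see also~\cite{fv}). We include short proofs of both for completeness.

\subsection*{Free proximal actions}
It is also shown in~\cite{ftv} that a generic shift in a suitable space is minimal, proximal and faithful. We do not recover the genericity. We do recover the existence of a faithful action, in the stronger form due to Glasner, Tsankov, Weiss and Zucker~\cite{gtwz}: a small change to the construction makes the action free (Proposition~\ref{prop:free}).

\section{Overview of the proof of Theorem~\ref{thm:main}}

We begin with the easy direction.

\begin{proposition}
\label{prop:easy}
  If $G$ has a proximal action without a fixed point, then $G$ has an ICC quotient.
\end{proposition}
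\begin{proof}
  Let $Y$ be a minimal closed invariant subset, and let $Q$ be the quotient of $G$ that acts faithfully on $Y$. Since there is no fixed point, $Q$ is non-trivial. By proximality and compactness, the orbit closure of a non-constant tuple in $Y^k$ contains a tuple with fewer distinct entries. By induction it contains a constant tuple.

  Let $C$ be a finite conjugacy class of $Q$, and fix $x\in Y$. By the above, there are $y\in Y$ and a net $(h_i)$ in $Q$ such that $h_ix\to y$ and $h_icx\to y$ for all $c\in C$. As $C$ is finite, each $c\in C$ satisfies
  $$cy=\lim_i ch_ix=\lim_i h_i(h_i^{-1}ch_i)x=y.$$
  Thus the set of points fixed by all of $C$ is non-empty. It is closed and invariant, so it equals $Y$, and $C=\{e\}$.
\end{proof}

For the other direction we construct a closed invariant subset of $2^G=\{0,1\}^G$. A {\em pattern} is a function $u$ from a subset $\dom u$ of $G$ to $\{0,1\}$, and a {\em configuration} is a pattern with domain $G$. The translate $gu$ has domain $g\dom u$ and is given by $(gu)(gh)=u(h)$. We identify patterns with their graphs, so that $u\subseteq v$ means that $v$ extends $u$. Two sets {\em meet} if their intersection is non-empty.

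\subsection{Pairs of finite sets}
The ICC property is used only to find the following objects.

\begin{definition}
\label{def:pair}
  Let $D\subseteq G$ be finite and non-empty. A {\em $D$-pair} consists of finite sets $P$ and $B$, with $e\in P\subseteq B\subseteq G$, such that
  \begin{enumerate}
    \item The translates $bD$, for $b\in B$, are pairwise disjoint.
    \item For $A\in\{P,B\}$ and $g\in G$, if $gPD$ meets $AD$ then $gB$ meets $A$.
  \end{enumerate}
\end{definition}

Think of $D$ as the domain of a pattern $w$. By (1) we can place a copy of $w$ at each point of $P$, giving a small block, or at each point of $B$, giving a large block. Condition (2) says that if either block is in the way of a small block at $g$, then it already supplies a copy of $w$ at some point of $gB$.

\begin{proposition}
\label{prop:pairs}
  If $G$ is ICC, then a $D$-pair exists for every finite non-empty $D\subseteq G$.
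\end{proposition}

To see why ICC is needed, suppose that $D$ contains $e$ and the whole conjugacy class of some $c\neq e$. Then $c\in cPD\cap BD$, so (2) gives $b,b'\in B$ with $cb=b'$. But then $b\neq b'$ and $b'=b(b^{-1}cb)\in bD\cap b'D$, contrary to (1).

\subsection{Nested patterns}
Using one pair at each scale, we obtain the following.

\begin{proposition}
\label{prop:nested}
  Let $G$ be a countable ICC group. There are finite patterns $w_1\subseteq w_2\subseteq\cdots$ and finite sets $B_1,B_2,\ldots\subseteq G$ such that
  \begin{enumerate}
    \item $w_1$ takes both values, and $z=\bigcup_n w_n$ is a configuration.
    \item For every $n$ and {\em every} $b\in B_n$, we have $bw_n\subseteq w_{n+1}$.
    \item For every $n$ and $g\in G$, we have $gbw_n\subseteq z$ for {\em some} $b\in B_n$.
  \end{enumerate}
\end{proposition}

Proximality comes from playing (2) against (3). If one configuration has a copy of $w_n$ at every point of $gB_n$, and another has a copy at some point of $gB_n$, then they have a copy in the same place.

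\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:easy}, a group with no ICC quotient is strongly amenable. An action of a quotient of $G$ is also an action of $G$, so for the converse we may assume that $G$ itself is ICC. With the notation of Proposition~\ref{prop:nested}, let
  $$S=\{x\in 2^G : \text{for all $n$ and $g$ there is a $b\in B_n$ with } gbw_n\subseteq x\}.$$
  This set is invariant and contains $z$. It is closed, since each $B_n$ and each $w_n$ is finite. Every element of $S$ extends a translate of $w_1$, so it is non-constant and hence not a fixed point.

  Let $x,y\in S$ and $n\geq1$. Choose $g$ with $gw_{n+1}\subseteq x$, and then $b\in B_n$ with $gbw_n\subseteq y$. By (2), also $gbw_n\subseteq x$. So for $h_n=(gb)^{-1}$, both $h_nx$ and $h_ny$ extend $w_n$, and therefore $\lim_n h_nx=z=\lim_n h_ny$. Thus the action on $S$ is proximal, and $G$ is not strongly amenable.

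  The finitely generated case now follows from the classical fact recalled next.
\end{proof}

\begin{proposition}[\cite{mclain,duguid}]
\label{prop:fg}
  A finitely generated group has no ICC quotient if and only if it is virtually nilpotent.
\end{proposition}

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:pairs}}
\label{sec:pairs}
We use a finite set $I$ with a relation $\to$ that has three properties:
\begin{enumerate}
  \item[(a)] We never have both $i\to k$ and $k\to i$. In particular, we never have $i\to i$.
  \item[(b)] For any $i,j,k,l\in I$ there is an $m\in I$ with $i,j,k,l\to m$.
  \item[(c)] For any $k\in I$ there is an $i\in I$ with $i\to k$.
\end{enumerate}
For instance, let $I$ consist of the tuples $i=(i_0,\ldots,i_4)\in\{1,\ldots,17\}^5$, and write $i\to k$ if $i_0\in\{k_1,\ldots,k_4\}$ and $k_0\notin\{i_1,\ldots,i_4\}$. Properties (a) and (c) are immediate. For (b), take $m=(r,i_0,j_0,k_0,l_0)$, where $r$ differs from the sixteen remaining entries of $i,j,k,l$.

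Let $X=DD^{-1}$, which is symmetric and contains $e$. Given elements $t_i\in G$ for $i\in I$, set
$$P=\{t_k : k\in I\},\qquad B=\{t_i\,x\,t_j^{-1}\,t_k : x\in X,\ i\to k,\ j\to k\}.$$
Taking $i=j$ and $x=e$, we see from (c) that $P\subseteq B$.

\begin{claim}
  Condition (2) of Definition~\ref{def:pair} holds for every choice of the $t_i$.
\end{claim}
\begin{proof}
  If $gPD$ meets $AD$, then $g=ayt_l^{-1}$ for some $a\in A$, $y\in X$ and $l\in I$. Write $a=ct_k$, where $c=e$ if $A=P$, and $c=t_ixt_j^{-1}$ with $x\in X$ if $A=B$. By (b), choose $m$ with $k,l\to m$ and, in the second case, also $i,j\to m$. Then $b=t_ly^{-1}t_k^{-1}t_m$ lies in $B$, and $gb=ct_m$ lies in $A$.
\end{proof}

\begin{claim}
  Condition (1) of Definition~\ref{def:pair} holds for some choice of the $t_i$.
\end{claim}
\begin{proof}
  Neumann's lemma~\cite[Lemma 4.1]{neumann} states that no group is a union of finitely many cosets of subgroups of infinite index. Since $G$ is ICC, both the trivial subgroup and the centralizer $C(y)$ of any $y\neq e$ have infinite index. So we can build a finite set $T\subseteq G$ with $|T|>|I|^6|X|^3$ one element at a time, choosing each new element outside $\{t\}$ and $tC(y)$ for all earlier $t$ and all $y\in X\setminus\{e\}$. For each such $y$, the map $t\mapsto tyt^{-1}$ is then injective on $T$.

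  Choose the $t_i$ independently and uniformly from $T$. If (1) fails, then $by=b'$ for some $b,b'\in B$ and $y\in X\setminus\{e\}$. That is, one of the equations
  $$c\,t_k\,y=c'\,t_{k'},\qquad\text{where } c=t_ixt_j^{-1},\quad c'=t_{i'}x't_{j'}^{-1},$$
  holds, with $i,j\to k$, $\ i',j'\to k'$, $\ x,x'\in X$ and $y\in X\setminus\{e\}$. There are at most $|I|^6|X|^3$ such equations, so it suffices to show that each has probability at most $1/|T|$.

  Fix one. By (a), after exchanging the two sides and inverting $y$ if necessary, we may assume that $k\to k'$ does not hold. Then $k\notin\{i',j'\}$, and $k\notin\{i,j\}$ by (a). So neither $c$ nor $c'$ involves $t_k$. Condition on all the variables other than $t_k$. If $k\neq k'$, the equation reads $t_k=c^{-1}c't_{k'}y^{-1}$. If $k=k'$, it reads $t_kyt_k^{-1}=c^{-1}c'$. In both cases at most one value of $t_k$ in $T$ satisfies it.
\end{proof}

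Finally, both conditions are preserved when $(P,B)$ is replaced by $(hP,hB)$; for (2), apply the original condition to $h^{-1}gh$. So we may arrange that $e\in P$. This proves Proposition~\ref{prop:pairs}.

\subsection{Proof of Proposition~\ref{prop:nested}}
\label{sec:nested}
Enumerate $G=\{g_1,g_2,\ldots\}$, and let $w_1$ be any finite pattern that takes both values. Once $w_m$ has been defined, let $D_m=\dom w_m$, fix a $D_m$-pair $(P_m,B_m)$, and let $V_m=P_mD_m$. For $A\in\{P_m,B_m\}$ write $Aw_m=\bigcup_{a\in A}aw_m$. By condition (1) of Definition~\ref{def:pair}, this is a pattern with domain $AD_m$.

\begin{definition}
  A pattern $u$ is {\em $m$-safe} if, for every $g\in G$ such that $gV_m$ meets $\dom u$, there is a $b\in B_m$ with $gbw_m\subseteq u$.
\end{definition}

Two facts follow directly from the definitions.
\begin{itemize}
  \item A pattern that is a union of translates of $m$-safe patterns is $m$-safe.
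  \item $P_mw_m$ and $B_mw_m$ are $m$-safe. Indeed, if $gV_m$ meets $AD_m$, then condition (2) of Definition~\ref{def:pair} gives $b\in B_m$ with $gb\in A$, and so $gbw_m\subseteq Aw_m$.
\end{itemize}
We construct the patterns so that $w_j$ is $m$-safe whenever $m<j$. Suppose that $w_1,\ldots,w_n$ have this property. By the two facts,
\begin{equation}
\label{eq:safe}
  P_jw_j \text{ and } B_jw_j \text{ are $m$-safe whenever } m\leq j\leq n.
\end{equation}

\begin{claim}
  There is a finite pattern $w_{n+1}\supseteq B_nw_n$ that is defined at $g_n$ and is $m$-safe for all $m\leq n$.
\end{claim}
\begin{proof}
  Let $F_0=\{g_n\}$. For $1\leq m\leq n$ let $F_m=F_{m-1}V_m^{-1}V_m$, the union of all translates $gV_m$ that meet $F_{m-1}$. These sets are finite, and $F_0\subseteq F_1\subseteq\cdots\subseteq F_n$.

  Start from the pattern $B_nw_n$ and enlarge it in rounds $m=n,n-1,\ldots,1$. In round $m$, go through the finitely many $g$ for which $gV_m$ meets $F_{m-1}$, and add the block $gP_mw_m$ whenever its domain $gV_m$ is disjoint from the current domain. Let $u_m$ be the pattern at the end of round $m$. Obtain $w_{n+1}$ from $u_1$ by assigning a value to $g_n$, if it has none yet.

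  Fix $m\leq n$. We make three observations.
  \begin{itemize}
    \item $u_m$ is $m$-safe, by~\eqref{eq:safe}, since it is a union of $B_nw_n$ and translates of patterns $P_jw_j$ with $m\leq j\leq n$.
    \item $\dom w_{n+1}\subseteq\dom u_m\cup F_{m-1}$, since $g_n\in F_0$ and the blocks added in a round $j<m$ lie in $F_j$.
    \item If $gV_m$ meets $F_{m-1}$ then it meets $\dom u_m$, since in round $m$ the block at $g$ was either added or obstructed.
  \end{itemize}
  Now suppose that $gV_m$ meets $\dom w_{n+1}$. By the last two observations it meets $\dom u_m$. By the first, $gbw_m\subseteq u_m\subseteq w_{n+1}$ for some $b\in B_m$. So $w_{n+1}$ is $m$-safe.
\end{proof}

This completes the induction. Part (2) of Proposition~\ref{prop:nested} holds by construction, and gives $w_n\subseteq w_{n+1}$ because $e\in B_n$. The union $z$ is defined at every $g_n$, which gives (1). For each $m$, it is the union of the $m$-safe patterns $w_n$ with $n>m$, and so it is $m$-safe. Since every $gV_m$ meets $\dom z=G$, this is (3).

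\subsection{Proof of Proposition~\ref{prop:fg}}
The argument is standard. A non-trivial virtually nilpotent group is either finite or has a finite index subgroup with non-trivial center, so it is not ICC. As virtual nilpotence passes to quotients, one direction follows.

Now let $G$ be finitely generated and not virtually nilpotent. Finitely generated virtually nilpotent groups are finitely presented. So if $G/N$ is virtually nilpotent, then $N$ is the normal closure of a finite set, and any chain of normal subgroups with union $N$ must include $N$. By Zorn's lemma, $G$ therefore has a quotient $Q$ that is not virtually nilpotent, but all of whose proper quotients are.

Suppose that $Q$ has a finite conjugacy class other than $\{e\}$. It generates a non-trivial normal subgroup $M$, whose centralizer $H$ has finite index in $Q$. The group $H/(H\cap M)$ embeds in $Q/M$, so it is virtually nilpotent. Since $H\cap M$ is central in $H$, the group $H$ is virtually nilpotent, and hence so is $Q$. This contradiction shows that $Q$ is ICC.

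\subsection{Free actions}
The following is not needed for Theorem~\ref{thm:main}.

\begin{proposition}[\cite{gtwz}]
\label{prop:free}
  Every countable ICC group has a free minimal proximal action on a compact metrizable space.
\end{proposition}
\begin{proof}
  Enumerate $G\setminus\{e\}=\{s_k : k\in\N\}$. Redefine a pattern to be a partial function $u$ from $G\times\N$ to $\{0,1,2\}$ such that $u(h,k)\neq u(hs_k,k)$ whenever both sides are defined. Let $G$ act by $(gu)(gh,k)=u(h,k)$. The everywhere defined patterns form a compact metrizable space $\Omega$. The action on it is free, since $(s_kx)(s_k,k)=x(e,k)\neq x(s_k,k)$ for $x\in\Omega$.

  Define the {\em support} of $u$ to be the set of $h\in G$ such that $u$ is defined at $(h,k)$ or at $(hs_k,k)$ for some $k$. Supports commute with translations and unions, and a union of patterns with disjoint supports is a pattern. So we can repeat \S\ref{sec:nested} with supports in place of domains, starting from any non-empty finite $w_1$, and enumerating $G\times\N$ instead of $G$. If the $n$th site is $(h,k)$, we take $F_0=\{h,hs_k^{-1}\}$. If this site has no value after the last round, we give it one that differs from any values at $(hs_k^{\pm1},k)$; this enlarges the support only within $F_0$.

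  We obtain $z=\bigcup_n w_n\in\Omega$ satisfying (2) and (3) of Proposition~\ref{prop:nested}. As in the proof of Theorem~\ref{thm:main}, the points of $\Omega$ that satisfy (3) form a closed invariant set on which the action is proximal. Any minimal subset of it is as required.
\end{proof}

\end{document}
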